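\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{\textbf{The maximal number of star points on a smooth hypersurface in arbitrary characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \emph{\textbf{Abstract.---} Cools and Coppens proved that a smooth complex hypersurface of degree $d\geq 3$ in $\PP^N$ has finitely many star points. We prove this in every characteristic $p$, and we give a bound independent of the field. Apart from plane cubics, the bound is attained exactly by the Hermitian hypersurfaces. If $p$ does not divide $d-1$, we obtain the smaller bound $d\binom{N+1}{2}$, which is optimal when $p$ does not divide $d$ either. For fixed $p$ and $d$, the maximal number of star points grows exponentially in $N$ if $d-1$ is a power of $p$, and at most polynomially otherwise. The Hermitian curves are the only smooth plane curves that can have more than $3d$ total inflection points.\\ \\
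\indent \textbf{MSC.---} 14J70, 14G17, 14N15}}

\section{Introduction}

A smooth complex plane curve of degree $d\geq 3$ has $3d(d-2)$ inflection points, counted with multiplicity. A total inflection point counts $d-2$ times, so there are at most $3d$ of them. In characteristic $p$ this can fail badly: if $q$ is a power of $p$, the Hermitian curve of degree $q+1$ has $q^3+1$ total inflection points.

The analogue in higher dimension is a star point, that is, a point $P$ of a smooth hypersurface $X\subset\PP^N$ whose tangent hyperplane cuts $X$ in a cone with vertex $P$. Cools and Coppens \cite[Theorem 4.2]{CC} showed that over $\mathbb{C}$ the number $s(X)$ of star points is finite when $d\geq 3$. Their proof uses Sard's Lemma and holomorphic arcs, and it gives no bound. Here we bound $s(X)$ over an algebraically closed field of any characteristic $p\geq 0$.

Our main result (Theorem \ref{thm main}) is that, with $m=d-1$,
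\begin{equation}\label{eq eta}
s(X)\ \leq\ \eta_N(m):=\frac{\bigl(m^{N+1}+(-1)^N\bigr)\bigl(m^N-(-1)^N\bigr)}{m^2-1}.
\end{equation}
Leaving aside plane cubics, equality holds if and only if $m$ is a power of $p$ and $X$ is projectively equivalent to the Hermitian hypersurface $\sum x_i^{m+1}=0$.

For the other degrees we prove much smaller bounds. If $p\nmid d-1$, then
\begin{equation}\label{eq fermat}
s(X)\leq d\binom{N+1}{2}.
\end{equation}
This follows from an inequality that extends the count of inflection points to all dimensions (Theorem \ref{thm tame}). The cases $p=2$ and $p\mid d$ are allowed. The Fermat hypersurface attains \eqref{eq fermat} if $p\nmid d(d-1)$. Hence we find the exact maximum of $s(X)$, for every $N$, whenever $p\nmid d(d-1)$ or $d-1$ is a power of $p$.

One would like \eqref{eq fermat} to hold as soon as $d-1$ is not a power of $p$. We prove this for plane curves. For $N\geq 3$ and $p\mid d-1$ we do not prove it, and obtain only a bound that is polynomial in $N$. We also do not determine the exact maximum when $p\mid d$.\\

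For complex cubics, where star points are called Eckardt points, \eqref{eq fermat} is due to Canonero, Catalisano and Serpico \cite{CCS}. The star points of the complex Fermat hypersurface are determined in \cite{CC}, and singular complex hypersurfaces are treated in \cite{CC2}. Our emphasis is on positive characteristic. There the star points of Hermitian surfaces were counted by Brosowsky, Page, Ryan and Smith \cite{BPRS}, and Cheng \cite{Che} studies them in all dimensions under the name of cone points. The result closest in spirit to \eqref{eq eta} is that of Page, Ryan and Smith \cite{PRS}: Hermitian surfaces carry the largest number of lines. They count separately the lines that meet a given line and those that do not, and we split the star points in a similar way.

The main tool for \eqref{eq fermat} is a lower bound for the rank of the polar quadrics along a subvariety of $X$. Over $\mathbb{C}$ it would follow from generic smoothness of the Gauss map. We use the cohomology of an affine variety instead. This idea goes back to Lazarsfeld's theorem on bundle maps of constant rank \cite{Laz}; symmetric versions are in \cite{IL,Gra}. In our situation the rank is not constant, and we exploit an isotropic section.\\

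Section \ref{sec def} contains the definitions and the two basic examples. Section \ref{sec line} deals with star points on a line of $X$. We prove \eqref{eq fermat} in Section \ref{sec tame} and \eqref{eq eta} in Section \ref{sec max}. The polynomial bound is proved in Section \ref{sec wild}, and plane curves are treated in Section \ref{sec curves}.

\section{Definitions and examples}\label{sec def}

The ground field $K$ is algebraically closed of characteristic $p\geq 0$. A condition such as $p\nmid m$ is understood to hold when $p=0$.

\begin{notation}
Let $V=K^{N+1}$, and let $X=Z(F)\subset\PP(V)$ be a smooth hypersurface of degree $d\geq 3$. Unless stated otherwise, $N\geq 2$. We put
$$m=d-1,\qquad n=N-1.$$
A point and a vector representing it are denoted by the same letter. For a form $f$ we write
$$f(x+tv)=\sum_j t^j f^{(j)}(x;v),\qquad \partial_vf=f^{(1)}(\,\cdot\,;v).$$
Thus $f^{(j)}(x;x)=\binom{\deg f}{j}f(x)$. The linear form $\ell_x=F^{(1)}(x;\,\cdot\,)$ defines the tangent hyperplane $T_x$ at $x\in X$. For $P\in X$, we write $\mm$ for the maximal ideal of $\OO_{X,P}$ and $\ord_P$ for the $\mm$-adic order.
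\end{notation}

\begin{definition}
Let $\mu_P$ be the multiplicity of $X\cap T_P$ at $P$. The point $P$ is a \textit{star point} if $\mu_P=d$. Equivalently,
\begin{equation}\label{eq star}
F(x+tP)=F(x)\quad\text{for all } x\in\ker\ell_P \text{ and } t\in K.
\end{equation}
The number of star points is denoted by $s(X)$.
\end{definition}

To start inductions, we also use \eqref{eq star} for $N=1$, where it gives $s(X)=d$. For $N=0$ we have $X=\emptyset$.

Given $P\in X$, choose coordinates $(u:y_1:\ldots:y_n:z)$ with $P=(1:0:\ldots:0)$ and $\ell_P=z$. Then
\begin{equation}\label{eq normal}
F=zG(u,y,z)+h,\qquad G(P)=1,
\end{equation}
where $h\neq 0$ does not involve $z$ and lies in $(y_1,\ldots,y_n)^{\mu_P}$. In the chart $u=1$, the $y_i$ are local parameters of $X$ at $P$, and $z=-h/G\in\mm^{\mu_P}$. The point $P$ is a star point exactly when $h=h(y)$.

Part (i) of the next lemma is proved over $\mathbb{C}$ in \cite[Section 2]{CC}, and the argument carries over.

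\begin{lemma}\label{lem basic}
Let $P$ be a star point and let $Y=Z(h)\subset\PP^{N-2}$.
\begin{enumerate}
\item[(i)] $Y$ is smooth. In particular, if $p\nmid d$, the forms $\partial h/\partial y_j$ have no common zero other than $0$.
\item[(ii)] Let $Q\neq P$ be a star point in $T_P$. Then $\langle P,Q\rangle\subset X$, $P\in T_Q$ and $T_P\neq T_Q$. Moreover, the projection $\bar Q$ of $Q$ from $P$ is a star point of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the line through $P$ lying over a singular point of $Y$, the form $F$ and all its partial derivatives vanish, except possibly $\partial F/\partial z$. The latter has a zero on the line, which would be a singular point of $X$. The second claim follows from Euler's formula.

(ii) The line $\langle P,Q\rangle$ lies on the cone $X\cap T_P$, hence in $T_Q$. The restriction of $\ell_Q$ to $T_P$ is the differential of $h$ at $\bar Q$, which is nonzero by (i). So $T_P\neq T_Q$, and $T_P\cap T_Q$ is the cone over the tangent space of $Y$ at $\bar Q$. On this space $h=F$ is invariant under translation by $Q$.
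\end{proof}

\begin{example}\label{ex fermat}
If $p\nmid d$, the Fermat hypersurface $\sum x_i^d=0$ is smooth. Let $i<j$ and $\xi^d=-1$. The point with $x_i=1$, $x_j=\xi$ and all other coordinates zero has tangent hyperplane $x_j=\xi x_i$. On it $x_i^d+x_j^d$ vanishes, so \eqref{eq star} holds. As in \cite{CC}, this gives $d\binom{N+1}{2}$ star points.
\end{example}

\begin{example}\label{ex herm}
We call $X$ \textit{Hermitian} if $m$ is a power of $p$ and $X$ is projectively equivalent to $\sum x_i^{m+1}=0$. If $P=(P_0:\ldots:P_N)$ is an $\mathbb{F}_{m^2}$-point of this hypersurface, then
$$F(x+tP)=F(x)+t^m\ell_P(x)+t\,\ell_P(x)^m,\qquad \ell_P(x)=\sum P_i^mx_i.$$
So $P$ is a star point (see also \cite{BPRS,Che}). There are $\eta_N(m)$ such points \cite{BC}.

We will use the following known fact \cite{Bea}, \cite[Theorem 6.1]{KKP}: if $m$ is a power of $p$, every smooth hypersurface with an equation $\sum c_{ij}x_i^mx_j=0$ is Hermitian.
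\end{example}

\section{Star points on a line}\label{sec line}

Over $\mathbb{C}$, a line of $X$ contains at most two star points \cite[Proposition 3.1]{CC}. The bound below is attained by the lines of a Hermitian surface.

\begin{proposition}\label{prop line}
Assume $p\mid m$. A line $L\subset X$ contains at most $m^2+1$ star points.
\end{proposition}

\begin{proof}
Let $P\neq Q$ be star points on $L$. By Lemma \ref{lem basic}, $\ell_P$ and $\ell_Q$ are independent. For $x\in\ker\ell_P$, \eqref{eq star} shows that $\ell_{x+P}\equiv\ell_x$ modulo $\ell_P$. Hence $\ell_{P+tQ}\equiv t^m\ell_Q$ modulo $\ell_P$. In the same way $\ell_{P+tQ}\equiv\ell_P$ modulo $\ell_Q$. Therefore
$$\ell_{P+tQ}=\ell_P+t^m\ell_Q.$$

Since $p\nmid d$, the partial derivatives of $F$ have no common zero in $\PP^N$. So they are linearly independent, and $\partial_PF\neq 0$. Choose $x$ with $\ell_Q(x)=1$ and $\partial_PF(x)\neq 0$. Choose $x''$ with $\ell_P(x'')=1$ and $\ell_Q(x'')=0$, and put $x'=x-\ell_P(x)x''$. Consider
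$$f_1(\tau)=\partial_PF(x'-\tau x''),\qquad f_2(\tau)=\partial_QF(x'-\tau x'').$$
Then $f_1\neq 0$ and $\deg f_1\leq m$. Also $\deg f_2\leq m-1$, because $\partial_QF(x'')=0$ by \eqref{eq star}.

Suppose $R=P+tQ$ is a star point. The vector $x'-t^mx''$ lies in $\ker\ell_R$, so $\partial_RF$ vanishes there. This says that
$$f_1(t^m)+tf_2(t^m)=0.$$
The two summands have no monomial in common. So the left hand side is a nonzero polynomial in $t$ of degree at most $m^2$, and $L$ contains at most $m^2$ star points besides $Q$.
\end{proof}

\section{The number of star points if $p\nmid d-1$}\label{sec tame}

In this section we prove the following inequality. For a complex plane curve it is the classical count of the inflection points.

\begin{theorem}\label{thm tame}
Assume $p\nmid d-1$. Then
$$\sum_{P\in X}(\mu_P-2)^{N-1}\ \leq\ \binom{N+1}{2}\,d\,(d-2)^{N-1}.$$
In particular $s(X)\leq d\binom{N+1}{2}$. If moreover $p\nmid d$, the Fermat hypersurface attains this bound.
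\end{theorem}

We count points by cutting $X$ down one dimension at a time.

\begin{lemma}\label{lem count}
Let $S\subset X$ be finite, and let $w_P$ $(P\in S)$ and $c_1,\ldots,c_n$ be positive real numbers. Assume that for every irreducible closed $Z\subset X$ of dimension $k\geq 1$ that meets $S$, there is a form $\Theta$ of positive degree, not identically zero on $Z$, with
$$w_P\deg\Theta\leq c_k\ord_P\Theta\quad\text{for all }P\in S.$$
Then $\sum_{P\in S}w_P^n\leq d\,c_1\cdots c_n$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that
$$\sum_{P\in S}w_P^k\mult_PZ\leq c_1\cdots c_k\deg Z$$
for all irreducible closed $Z\subset X$ of dimension $k$. This is clear if $k=0$ or $Z\cap S=\emptyset$. Otherwise let $\sum a_iZ_i$ be the cycle cut on $Z$ by $\Theta$. By B\'ezout's Theorem and \cite[Theorems 14.7 and 14.9]{Mat},
$$\sum a_i\deg Z_i=\deg\Theta\cdot\deg Z,\qquad \sum a_i\mult_PZ_i\geq\ord_P\Theta\cdot\mult_PZ.$$
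Hence
\begin{align*}
\deg\Theta\sum_Pw_P^k\mult_PZ&\leq c_k\sum_ia_i\sum_Pw_P^{k-1}\mult_PZ_i\\
&\leq c_1\cdots c_k\deg\Theta\cdot\deg Z.
\end{align*}
The lemma is the case $Z=X$.
\end{proof}

The forms $\Theta$ will be discriminants of quadrics. We recall some facts that hold in every characteristic (see \cite{Knu}). Let $\varphi$ be a quadratic form, with bilinear form $b(v,w)=\varphi(v+w)-\varphi(v)-\varphi(w)$. Its \textit{vertex} is the linear space $\{v\,|\,\varphi(v)=0,\ b(v,\cdot)=0\}$, and its \textit{rank} is the codimension of the vertex. For a form in $r$ variables, let $\delta(\varphi)$ be $\det b$ if $r$ is even and $\frac12\det b$ if $r$ is odd. This is a polynomial of degree $r$ over $\mathbb{Z}$ in the coefficients of $\varphi$, and $\delta(\varphi)\neq 0$ if and only if $\varphi$ has rank $r$. Every quadratic form over $K$ is equivalent to $v_1v_2+v_3v_4+\cdots$, with at most one additional square. So a form of rank at least $r$ has rank $r$ on some subspace of dimension $r$.

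\begin{proposition}\label{prop rank}
Let $Z\subset\PP(V)$ be irreducible and closed of dimension $k$. Let $\varphi_x$ be a quadratic form on $V$ whose coefficients are forms in $x$ of a common degree, and let $b_x$ be its bilinear form. Assume that
$$\varphi_x(x)=0\quad\text{and}\quad b_x(x,\cdot)\neq 0\quad\text{for all }x\in Z.$$
Then $\varphi_x$ has rank at least $k+2$ for some $x\in Z$.
\end{proposition}

\begin{proof}
Let $r$ be the maximal rank on $Z$. The variety
$$A=\{(x,\xi)\in Z\times\PP(V^*)\,|\,\xi(x)\neq 0\}$$
is the complement of a hyperplane section in the Segre embedding, so it is affine. Let $C\subset A$ be the constructible set of the pairs $(x,b_x(v,\cdot))$ with $\varphi_x(v)=0$ and $b_x(x,v)\neq 0$. Let $\mathcal{Y}$ be its closure in $A$.

The linear form $b_x(v,\cdot)$ depends only on $v$ modulo the vertex of $\varphi_x$. So each fibre of $C\to Z$ is the image of a subset of a quadric of dimension at most $r-2$. Hence $\mathcal{Y}$ is affine of dimension at most $k+r-2$.

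Fix a prime $l\neq p$, and let $H^*$ denote \'etale cohomology with coefficients in $\mathbb{Z}/l$. We claim that $H^*(Z)\to H^*(\mathcal{Y})$ is an isomorphism.

On a sufficiently small open set $U\subset Z$, we can represent $x$ by a regular vector and choose a regular vector $x'$ with $b_x(x,x')=1$. After replacing $x'$ by $x'-\varphi_x(x')x$, we have $\varphi_x(x')=0$. Then
$$V\otimes\OO_U=\OO_Ux\oplus M\oplus\OO_Ux',$$
where $M$ is the orthogonal complement of $x$ and $x'$. Normalizing by $\xi(x)=1$, we identify the part $A_U$ of $A$ over $U$ with $M^*\times\mathbb{A}^1$, through $\xi\mapsto(\xi|_M,\xi(x'))$. The vectors $v$ with $\varphi_x(v)=0$ and $b_x(x,v)=1$ are those of the form $x'+w-\varphi_x(w)x$ with $w\in M_x$. So $C\cap A_U$ consists of the points
$$\bigl(b_x(w,\cdot)|_M,\,-\varphi_x(w)\bigr),\qquad x\in U,\ w\in M_x.$$
For every $t\in K$, the map $(\lambda,c)\mapsto(t\lambda,t^2c)$ sends this set into itself. It therefore also preserves its closure $\mathcal{Y}_U=\mathcal{Y}\cap A_U$. We obtain a morphism $\mathbb{A}^1\times\mathcal{Y}_U\to\mathcal{Y}_U$ which is the identity for $t=1$ and the retraction onto the zero section for $t=0$.

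Cohomology is unchanged by taking the product with $\mathbb{A}^1$ \cite[VI.4.20]{Mil}, so $H^*(U)\to H^*(\mathcal{Y}_U)$ is an isomorphism. The same holds for all open subsets of $U$. The claim now follows from the Mayer--Vietoris sequence, by induction on the number of such open sets in a cover.

As $Z$ is projective of dimension $k$, we have $H^{2k}(Z)\neq 0$. By Artin's Theorem \cite[VI.7.2]{Mil}, the cohomology of an affine variety vanishes in degrees above its dimension. Thus $2k\leq\dim\mathcal{Y}\leq k+r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm tame}]
Consider the polar quadric $\varphi_x=F^{(2)}(x;\,\cdot\,)$, whose coefficients have degree $d-2$ in $x$. The matrix of $b_x$ is the Hessian matrix of $F$. For $x\in X$ we have
$$\varphi_x(x)=\binom d2F(x)=0,\qquad b_x(x,\cdot)=m\,\ell_x\neq 0.$$
Let $Z\subset X$ be irreducible and closed of dimension $k\geq 1$. By Proposition \ref{prop rank}, there is a subspace $W\subset V$ of dimension $k+2$ such that $\Theta(x)=\delta(\varphi_x|_W)$ is not identically zero on $Z$. This form has degree $(k+2)(d-2)$.

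Let $P\in X$, and write $(v_u,v_y,v_z)$ for the coordinates of $v$ in the system \eqref{eq normal}. Then
\begin{equation}\label{eq polar}
\varphi_x(v)=zG^{(2)}(x;v)+v_zG^{(1)}(x;v)+h^{(2)}(x;v)\equiv v_zG^{(1)}(x;v)
\end{equation}
modulo $\mm^{\mu_P-2}$. The bilinear form of a product $\lambda_1\lambda_2$ of linear forms has rank at most two. So, for forms in $k+2$ variables with indeterminate coefficients over $\mathbb{Z}$, every monomial of $\delta(\lambda_1\lambda_2+\psi)$ has degree at least $k$ in the coefficients of $\psi$. It follows that $\ord_P\Theta\geq k(\mu_P-2)$.

Now apply Lemma \ref{lem count} to any finite set of points with $\mu_P>2$, taking $w_P=(\mu_P-2)/(d-2)$ and $c_k=(k+2)/k$. Since $c_1\cdots c_n=\binom{N+1}{2}$, the inequality follows. The last statement is Example \ref{ex fermat}.
\end{proof}

\begin{remark}
Take $Z=X$ in the proof above. If $p\nmid 2(d-1)$, we find that the Hessian of $F$ does not vanish identically on $X$, even when $p\mid d$. For plane curves this is a result of Pardini \cite{Par}.
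\end{remark}

\section{The maximal number of star points}\label{sec max}

\begin{theorem}\label{thm main}
Let $X\subset\PP^N$, $N\geq 2$, be a smooth hypersurface of degree $d\geq 3$ over an algebraically closed field of any characteristic. Then $X$ has finitely many star points, and
$$s(X)\leq\eta_N(d-1).$$
Equality holds if and only if $X$ is Hermitian, or $X$ is a plane cubic and $p\neq 3$.
\end{theorem}

The main step is to count the star points outside the tangent hyperplane of a given one. Here the divisibility of $m$ by $p$ works in our favour.

\begin{proposition}\label{prop outside}
Assume $p\mid m$, and let $P$ be a star point. At most $m^{2N-1}$ star points lie outside $T_P$. If there are exactly $m^{2N-1}$ and $(N,d)\neq(2,3)$, then $X$ is Hermitian.
\end{proposition}

\begin{proof}
We use \eqref{eq normal} and put $g(u,y)=G(u,y,1)$. This polynomial has degree $m$, and $u^m$ has coefficient $1$ in it.

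\smallskip
\textit{The equations.} Let $Q$ be a star point outside $T_P$. Normalize its $z$-coordinate to $1$, and write its $y$-coordinates as $-a$ with $a\in K^n$. By Lemma \ref{lem basic} we have $P\notin T_Q$, so $T_Q$ has an equation $u=\beta z+\alpha\cdot y$. In the chart $z=1$, the restriction of $F$ to $T_Q$ is $g(\beta+\alpha\cdot y,y)+h(y)$. It is homogeneous of degree $d$ in $y+a$, and its part of degree $d$ in $y$ is $h(y)$. Hence
\begin{equation}\label{eq identity}
g(\beta+\alpha\cdot y,y)+h(y)=h(y+a).
\end{equation}
The point $(\alpha,\beta,a)\in K^{2n+1}$ determines $Q$. Let $\Sigma$ be the set of points obtained in this way.

For a multi-index $\nu$ with $|\nu|\leq m$, let $g_\nu(\alpha,\beta)$ and $h_\nu(a)$ be the coefficients of $y^\nu$ in $g(\beta+\alpha\cdot y,y)$ and in $h(y+a)$. By \eqref{eq identity}, the polynomials
$$E_\nu=g_\nu-h_\nu\in R=K[\alpha,\beta,a]$$
vanish on $\Sigma$. They have the following properties.
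\begin{itemize}
\item $h_\nu$ is homogeneous of degree $d-|\nu|$.
\item Every monomial $\alpha^\lambda\beta^i$ of $g_\nu$ has $\lambda\leq\nu$ componentwise and $i\leq m-|\nu|$.
\item The coefficient of $\alpha^\nu\beta^{m-|\nu|}$ in $g_\nu$ is the integer $m!/(\nu!\,(m-|\nu|)!)$.
\end{itemize}

\textit{The bound.} Give the $a_j$ weight $1$, and give $\beta$ and the $\alpha_j$ a rational weight $w$ with
$$\frac{m+1}{m}<w<\frac{m}{m-1}.$$
The leading form of a nonzero polynomial is its part of highest weight. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the unit multi-indices. Since $mw>d$, the leading forms of $E_0$ and $E_{m\varepsilon_j}$ are $\beta^m$ and $\alpha_j^m$. In $g_{\varepsilon_j}$ the monomial $\alpha_j\beta^{m-1}$ has coefficient $m=0$, so all its terms have weight at most $(m-1)w<m$. Therefore the leading form of $E_{\varepsilon_j}$ is $-(\partial h/\partial y_j)(a)$.

By Lemma \ref{lem basic}(i), these $2n+1$ forms of degree $m$ have no common zero other than $0$. So they generate an ideal $J$ of colength $m^{2n+1}$. Let $J'$ be the ideal generated by the leading forms of all nonzero elements of the ideal $I(\Sigma)$. Then $J\subset J'$, and
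$$\#\Sigma=\dim R/I(\Sigma)=\dim R/J'\leq m^{2n+1}=m^{2N-1}.$$

\textit{The case of equality.} Now $J=J'$. Call the multi-indices $0$, $\varepsilon_j$ and $m\varepsilon_j$ \textit{special}, and let $\nu$ be non-special with $|\nu|\leq m$. Each monomial of $E_\nu$ has degree less than $m$ in $\beta$ and in each $\alpha_j$, and total degree less than $m$ in $a$. No such monomial occurs in an element of $J$. Hence $E_\nu=0$, that is,
\begin{equation}\label{eq nonspecial}
g_\nu=0\quad\text{and}\quad h_\nu=0\quad\text{for all non-special $\nu$ with $|\nu|\leq m$}.
\end{equation}
Taking $\nu=i\varepsilon_1$ gives $\binom mi=0$ in $K$ for $2\leq i\leq m-1$. This also holds for $i=1$, so $m$ is a power of $p$.

Let $y^\kappa$ occur in $h$. Since $p\nmid d$, there is a $j$ with $p\nmid\kappa_j$. Then $a_j$ occurs in $h_{\kappa-\varepsilon_j}$. By \eqref{eq nonspecial}, $\kappa-\varepsilon_j$ is special, so $y^\kappa=y_i^my_j$ for some $i$.

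Let $u^ry^\kappa$ occur in $g$. Each monomial of $(\beta+\alpha\cdot y)^ry^\kappa$ determines $r$ and $\kappa$, so different terms of $g$ cannot cancel in $g(\beta+\alpha\cdot y,y)$. The monomials $\beta^ry^\kappa$ and $\alpha_i^ry^{\kappa+r\varepsilon_i}$ show that $\kappa$ and all the $\kappa+r\varepsilon_i$ are special. Thus $u^ry^\kappa$ is one of
$$1,\quad y_j,\quad y_j^m,\quad u,\quad u^m,$$
or else $n=1$ and it is $u^{m-1}y_1$. In the last case the term $(m-1)\alpha_1\beta^{m-2}y_1^2$ shows that $2\varepsilon_1$ is special. Then $(N,d)=(2,3)$, which is excluded.

So every monomial of $F=zG+h$ is the product of a coordinate and the $m$th power of a coordinate. By the fact recalled in Example \ref{ex herm}, $X$ is Hermitian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Write $\eta_N=\eta_N(m)$. From \eqref{eq eta} one finds
\begin{equation}\label{eq rec}
\eta_0=0,\qquad\eta_1=d,\qquad\eta_N=1+m^2\eta_{N-2}+m^{2N-1}.
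\end{equation}

Assume first that $p\mid m$. We use induction on $N$; the bound holds for $N=0$ and $N=1$. Let $P$ be a star point, and let $Y$ be as in Lemma \ref{lem basic}. Every other star point in $T_P$ lies on a line of $X$ through $P$ that corresponds to a star point of $Y$. Propositions \ref{prop line} and \ref{prop outside} give
$$s(X)\leq 1+m^2s(Y)+m^{2N-1}\leq\eta_N.$$
If equality holds, there are $m^{2N-1}$ star points outside $T_P$. Then $X$ is Hermitian or a plane cubic.

Now assume $p\nmid m$. By Theorem \ref{thm tame}, $s(X)\leq\phi_N:=d\binom{N+1}{2}$. We have $\phi_0=\eta_0$, $\phi_1=\eta_1$ and, for $N\geq 2$,
$$\phi_N-\phi_{N-2}=(2N-1)(m+1)\leq 1+m^{2N-1}\leq\eta_N-\eta_{N-2}.$$
The first inequality is strict unless $N=m=2$. So $\phi_N\leq\eta_N$, with equality only for plane cubics.

Conversely, Hermitian hypersurfaces attain the bound by Example \ref{ex herm}. The inflection points of a smooth plane cubic correspond to its $3$-torsion points, and there are $\eta_2(2)=9$ of them exactly when $p\neq 3$.
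\end{proof}

\section{Special case: $d-1$ is a multiple but not a power of $p$}\label{sec wild}

\begin{theorem}\label{thm wild}
Assume $d-1=qe$, where $q>1$ is a power of $p$, $p\nmid e$ and $e\geq 2$. Then
$$s(X)\leq d\binom{N+2q}{2q+1}.$$
\end{theorem}

Together with Theorems \ref{thm tame} and \ref{thm main}, this gives the following dichotomy.

\begin{corollary}
Fix $p$ and $d\geq 3$, and let $N$ vary. If $d-1$ is a power of $p$, the maximum of $s(X)$ is $\eta_N(d-1)$, which has order $(d-1)^{2N}$. Otherwise $s(X)$ is bounded by a polynomial in $N$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm wild}]
For $w\in V$ put $f_w(x;v)=(\partial_wF)^{(q)}(x;v)$. This is linear in $w$, of degree $m-q$ in $x$ and of degree $q$ in $v$. Note that $\binom mq=e\neq 0$ in $K$.

Let $P$ be a star point, with coordinates as in \eqref{eq normal}. Modulo $\mm^m$ we have $z\equiv 0$ and $\ell_x(v)\equiv Gv_z$. For $w\in\ker\ell_P$ we have $\partial_wF=z\,\partial_wG+\partial_wh$, and therefore
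\begin{equation}\label{eq fw}
f'_w:=f_w-G^{-1}(\partial_wG)^{(q-1)}\,\ell_x\equiv(\partial_wh)^{(q)}(y;v_y)\pmod{\mm^m}.
\end{equation}
In particular, the coefficients of $f'_w$, as a form in $v$, lie in $\mm^{m-q}$.

Let $Z\subset X$ be irreducible and closed of dimension $k\geq 1$, with $P\in Z$. We claim that for general $x\in Z$ the cone
$$\Lambda_x=\{v\in V\,|\,\ell_x(v)=0\text{ and }f_w(x;v)=0\text{ for all }w\}$$
has codimension at least $k+2$ in $V$.

Let $\Gamma\subset\PP^{n-1}\times\PP^{n-1}$ be defined by the forms $(\partial h/\partial y_j)^{(q)}(y;v_y)$. On the diagonal they become $\binom mq\partial h/\partial y_j$, so $\Gamma$ misses the diagonal by Lemma \ref{lem basic}(i). The diagonal has class $\sum_iH_1^iH_2^{n-1-i}$ in terms of the two hyperplane classes, so it meets every subvariety of dimension at least $n-1$. Hence $\dim\Gamma\leq n-2$. The projectivized tangent cone of $Z$ at $P$ has dimension $k-1$. So it contains a point $y_0$ such that the forms $(\partial h/\partial y_j)^{(q)}(y_0;\,\cdot\,)$ define a cone of dimension at most $n-k$ in $K^n$.

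Blow up $Z$ at $P$, and let $t$ be a local equation of the exceptional divisor at $y_0$. Near $y_0$ and away from that divisor, $\Lambda_x$ is defined by
$$\ell_x,\qquad(\partial F/\partial z)^{(q)}(x;\,\cdot\,),\qquad t^{q-m}f'_w\quad(w\in\ker\ell_P).$$
By \eqref{eq fw}, all these forms have regular coefficients at $y_0$. At $y_0$ the first becomes $v_z$, the second contains the term $\binom mqv_u^q$, and the others become the $(\partial_wh)^{(q)}(y_0;v_y)$ up to a nonzero scalar. Their common zero set has dimension at most $n-k$. As $\dim V=n+2$, the claim follows by semicontinuity.

Fix such a general point $x$, and take a general subspace $W\subset V$ of dimension $k+2$. The $f_w(x;\,\cdot\,)$ form a linear system without base points on $\PP(W\cap\ker\ell_x)\cong\PP^k$. So, for general $w_0,\ldots,w_k$, the resultant
$$\Theta=\Res(\ell_x|_W,f_{w_0}|_W,\ldots,f_{w_k}|_W),$$
viewed as a form in $x$, is not identically zero on $Z$.

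We use three standard properties of the resultant \cite{Jou}. It is homogeneous of degree $q^{k+1}$ in $\ell_x$ and of degree $q^k$ in each $f_{w_i}$. It does not change when a multiple of $\ell_x$ is added to an $f_{w_i}$. It is multiplied by a nonzero constant under an invertible linear substitution of the $f_{w_i}$ over $K$.

Since $m\leq 2(m-q)$, the first property gives
$$\deg\Theta=q^{k+1}m+(k+1)q^k(m-q)\leq(k+2q+1)\,q^k(m-q).$$
Let $Q$ be any star point. After a linear substitution we may assume that $w_1,\ldots,w_k\in\ker\ell_Q$. Then \eqref{eq fw}, applied at $Q$, gives $\ord_Q\Theta\geq kq^k(m-q)$. So Lemma \ref{lem count} applies to any finite set of star points, with all weights equal to $1$ and $c_k=(k+2q+1)/k$. Finally, $c_1\cdots c_n=\binom{N+2q}{2q+1}$.
\end{proof}

\section{Special case: plane curves}\label{sec curves}

For $N=2$ we can remove every condition on the characteristic from \eqref{eq fermat}.

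\begin{theorem}
A smooth plane curve of degree $d\geq 3$ that is not Hermitian has at most $3d$ total inflection points.
\end{theorem}

\begin{proof}
By Theorem \ref{thm tame} we may assume $p\mid m$. The polar conic $\varphi_x=F^{(2)}(x;\,\cdot\,)$ induces a quadratic form on $\ker\ell_x/Kx$. This gives a section of $\Omega_X^{\otimes 2}(d)$, a line bundle of degree $3d(d-2)$. Near a star point, the tangent vector $(0,1,dz/dy)$ has $v_z\in\mm^{d-1}$. So by \eqref{eq polar} the section vanishes there to order at least $d-2$. If the section is nonzero, we are done.

Assume it is zero. The shape of $F$ is then known (compare \cite{Par,Hom}), but we include the short argument. On $X$ we have $\varphi_x=\ell_x\lambda_x$, where $\lambda$ is a section of $V^*\otimes\OO_X(-1)$. So $\lambda=0$, and $F^{(2)}=0$ because its coefficients have degree less than $d$. Hence all second partial derivatives of $F$ vanish, and
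$$\partial F/\partial x_i=B_i^q,\qquad F=\sum x_iB_i^q$$
for some power $q>1$ of $p$. Take $q$ maximal with this property, so that the $dB_i$ are not all zero. Put $e=\deg B_i=m/q$; in this section $p$ may divide $e$. We have
\begin{equation}\label{eq Fq}
F^{(q)}(x;v)=\sum x_i(\partial_vB_i)^q.
\end{equation}
Differentiating with respect to the $x_i$ shows that this is nonzero, so $q\geq 3$. Also $e\geq 2$, since $X$ is not Hermitian.

The $B_i$ define a finite morphism $B:\PP^2\to\PP^2$ of degree $e^2$. Its Jacobian is the form $\Delta$ of degree $3(e-1)<d$ given by
$$\det(B,\partial_vB,\partial_wB)=\Delta\cdot\det(x,v,w).$$
Up to a scalar, $\Delta$ does not depend on the coordinates. At a star point we may write $F=zG+y^d$, so $B\equiv(0,y^e,*)$ modulo $z$. Thus $B$ and $\partial B/\partial y$ are both multiples of $(0,0,1)$ modulo $(z,y^{e-1})$, and $\Delta\in\mm^{e-1}$. If $\Delta\neq 0$, B\'ezout's Theorem gives $s(X)\leq 3d$.

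Assume finally that $\Delta=0$. Then $B$ is inseparable, so $p\mid e$. By Euler's formula, the $dB_i$ define a nonzero map $dB:T_{\PP^2}\to\OO(e)^3$. Compose it with the projection onto $\OO(e)^3/\OO\cdot B$. The composition is nonzero because $\Hom(T_{\PP^2},\OO)=0$, and it has generic rank one because $\Delta=0$. The saturation of its image is reflexive of rank one, so it is a line bundle $\OO(a)$. Since $H^1(\OO(-a))=0$, its inclusion lifts to a map $\theta:\OO(a)\to\OO(e)^3$. Using $\Hom(T_{\PP^2},\OO)=0$ again, we obtain
$$dB_i=\theta_i\,\omega,\qquad 0\neq\omega\in H^0(\Omega_{\PP^2}(a)),\qquad\deg\theta_i=e-a,$$
with $2\leq a\leq e$. Now \eqref{eq Fq} reads $F^{(q)}(x;v)=D(x)\,\omega_x(v)^q$, where $D=\sum x_i\theta_i^q$ is a nonzero form of degree less than $d$.

Let $P$ be a star point. On $T_P$ we have $F=y^d$, and $\binom dq=e=0$ in $K$. So $F^{(q)}(x;v)=0$ for all $x,v\in T_P$. Hence either $D$ vanishes on $T_P$, or the pullback of $\omega$ to $T_P$ is zero.

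Distinct star points have distinct tangent lines, so the first alternative occurs for fewer than $d$ points. In the second alternative, $\omega$ is locally a combination of $dz$ and $z\,dy$. Its pullback to $X$ then vanishes at $P$ to order at least $d-1$. This pullback is a section of $\Omega_X(a)$, and it is nonzero because $H^0(\Omega_{\PP^2}(a-d))$ and $H^0(\OO_X(a-d))$ vanish. So the second alternative occurs for at most $d(d-3+a)/(d-1)<2d$ points. Altogether $s(X)<3d$.
\end{proof}

\end{document}
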